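\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\inv}{^{-1}}
\newcommand{\dv}{\preccurlyeq}
\newcommand{\eps}{\varepsilon}
\newcommand{\GC}{G(\tilde C_n)}

\begin{document}
\title[The dual Garside structure in type $\tilde C_n$]
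{A short proof of the dual Garside structure for Artin-Tits groups of type $\tilde C_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Digne's theorem that the dual monoid of type $\tilde C_n$
is a Garside monoid, is presented by the dual braid relations, and has the Artin-Tits
group of type $\tilde C_n$ as its group of fractions. The proof uses neither groups of
type $\tilde A$, nor mapping class groups, nor the theory of dual monoids of spherical
type. The main point is that any shortest decomposition of the Coxeter element into
reflections can be rotated until it begins with the first simple reflection. This reduces
the dual braid relations to a few conjugation formulas in the Artin-Tits group.
\end{abstract}
\maketitle

\section{Introduction}
This paper gives an elementary proof of the theorem of Digne \cite{digne} that the
Artin-Tits group of type $\tilde C_n$ has a dual Garside structure. The divisors of a
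Coxeter element $c$, for the reflection length, form a poset $P$ which defines a monoid
$M(P)$ and a group $G(P)$. The theorem has three parts: $P$ is a lattice, so that $M(P)$
is a Garside monoid; $M(P)$ is presented by the dual braid relations; and $G(P)$ is the
Artin-Tits group. For spherical types these results are due to Birman, Ko and Lee
\cite{BKL}, Bessis \cite{bessis}, and Brady and Watt \cite{BW}.

Digne's proof goes through fixed points in type $\tilde A_{2n-1}$. It uses the dual
presentation in that type \cite{Atilde}, embeddings into mapping class groups and the
Birman-Hilden theorem. The lattice property has since been obtained from the
factorizations of Euclidean isometries \cite{mccammond,MS}, from partitions of an annulus
and folding \cite{BR}, and from representation theory \cite{HR}. The isomorphism has been
proved for all affine types by McCammond and Sulway \cite{MS} and, by discrete Morse
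theory, by Paolini and Salvetti \cite{PS}; both proofs build on the spherical case.

We work in type $\tilde C_n$ throughout, and we take for granted only the usual
realization of the Coxeter group and the general fact that a lattice $P$ gives a Garside
monoid. The key step is the following. To map $G(P)$ to the Artin-Tits group one must
lift the reflections in such a way that every shortest decomposition $(r_0,\ldots,r_n)$
of $c=s_0\cdots s_n$ lifts to a decomposition of the same element. If the lifting is
compatible with conjugation by $c$, this condition is unaffected by the rotation
$$(r_0,r_1,\ldots,r_n)\mapsto(r_1,\ldots,r_n,c\inv r_0c).$$
Some power of the rotation brings $s_0$ to the first place. We cancel it and repeat the
argument with $s_1\cdots s_n$. So no dual braid relation has to be checked individually.
We do not need, and do not reprove, Digne's description of the group as a group of fixed
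points.

Several ingredients come from earlier work. The partitions we use are, up to relabelling,
those of \cite{digne} and \cite{BR}, which extend the classical model of \cite{biane}.
From \cite[\S\S 3, 6, 7]{digne} we take the idea of cutting two partitions by the same
reflection, the use of a sign character, and the rotation. There the rotation serves to
prove that the Hurwitz action is transitive, as it does in \cite{bessis}; a similar
operation occurs in the Morse matching of \cite{PS}. Lifting reflections by conjugating
with powers of a Coxeter element is an idea of \cite{bessis}, and the reduction of the
isomorphism to a lifting problem is well known (see \cite{obrien}). What we add is the
inductive use of the rotation to solve this problem, together with a direct description
of $P$ which avoids type $\tilde A$.

Here is the plan. Section \ref{germs} recalls the construction of $M(P)$, and Section
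\ref{coxeter} describes the Coxeter group as a group of permutations. In Section
\ref{partitions} we identify $P$ with a lattice of partitions. Section \ref{hurwitz}
studies the rotation and deduces the transitivity of the Hurwitz action. In Section
\ref{lifting} we lift the reflections, and in Section \ref{presentations} we state and
prove the main result, Theorem \ref{main}.

\section{Germs and generated groups}\label{germs}
Let $W$ be a Coxeter group and let $l$ be the length with respect to the set of all
reflections. A \emph{reduced decomposition} of $w$ is a sequence of $l(w)$ reflections
with product $w$. We say that $u$ \emph{divides} $w$, and write $u\dv w$, if
$l(u)+l(u\inv w)=l(w)$. Since $l$ is invariant under conjugation, left and right divisors
are the same. The \emph{Hurwitz moves} on reduced decompositions replace two consecutive
terms $(r,t)$ by $(rtr,r)$, or conversely. They show that the product of any subsequence
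of a reduced decomposition of $w$ divides $w$.

Let $c$ be a Coxeter element, $P$ the set of its divisors and $R$ the set of reflections
in $P$. The set $P$ is a germ, in which the product of $u$ and $v$ is defined when
$uv\in P$ and $l(uv)=l(u)+l(v)$. The \emph{dual monoid} $M(P)$ has generators $\ul u$
for $u\in P$, and relations $\ul 1=1$ and $\ul u\,\ul v=\ul{uv}$ whenever this product is
defined. The group with the same presentation is denoted by $G(P)$.

\begin{definition}
A monoid is Garside if it is cancellative and Noetherian, is a lattice for left and for
right divisibility, and is generated by the divisors of an element $\Delta$ whose left
and right divisors coincide. We call $\Delta$ a Garside element.
\end{definition}
As in \cite{digne}, $\Delta$ may have infinitely many divisors. The following criterion is
due to Michel; see \cite[Theorem 0.5.2]{bessis}, and \cite[Chapter VI]{DDGKM} for
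infinite germs.

\begin{proposition}\label{michel}
If $(P,\dv)$ is a lattice, then $M(P)$ is a Garside monoid with Garside element $\ul c$,
and $G(P)$ is its group of fractions.
\end{proposition}

\section{The Coxeter group of type $\tilde C_n$}\label{coxeter}
Fix $n\geq2$. Let $\Omega$ consist of two copies of $\bbZ$, ordered by
$$\cdots<-1<0<1<\cdots<\ol{-1}<\bar0<\bar1<\cdots.$$
We use only the resulting cyclic order, so that $\Omega$ can be pictured on the boundary
of a strip. For $x\neq y$ we write $[x,y[$ and $]x,y]$ for the half-open arcs going from
$x$ to $y$. Two disjoint pairs of points \emph{cross} if they alternate in the cyclic
order. Define permutations $\eps$ and $\tau$ of $\Omega$ by
$$\eps(a)=\bar a,\qquad \eps(\bar a)=a,\qquad \tau(a)=a+n,\qquad \tau(\bar a)=\ol{a-n}.$$
They generate an infinite dihedral group $D$ which preserves the cyclic order and acts
freely, with $1,\ldots,n$ as representatives of the orbits.

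From now on $W$ is the group of permutations of $\Omega$ which commute with $D$. It acts
by $f\mapsto f\circ w\inv$ on the affine space
$$E=\{f:\Omega\to\bbR\mid f(\eps x)=-f(x)\text{ and }f(\tau x)=f(x)+2\text{ for all }x\}.$$
In the coordinates $f(1),\ldots,f(n)$ this action identifies $W$ with the group generated
by the signed permutations and the translations in $2\bbZ^n$. This is the usual
realization of the Coxeter group of type $\tilde C_n$ (see \cite[Chapter VI]{bourbaki}).

For $y\notin\langle\tau\rangle x$, let $(x,y)\in W$ exchange $dx$ and $dy$ for all
$d\in D$ and fix the other points. These elements are the reflections of $W$, and the
mirror of $(x,y)$ has equation $f(x)=f(y)$. We call the pairs $\{dx,dy\}$ the
\emph{chords} of $(x,y)$. The simple reflections for the alcove $0<f(1)<\cdots<f(n)<1$ are
$$s_0=(1,\bar1),\qquad s_i=(i,i+1)\quad(0<i<n),\qquad s_n=(n,\bar0).$$
The products $s_0s_1$ and $s_{n-1}s_n$ have order $4$, the other products $s_is_{i+1}$
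have order $3$, and $s_i$ commutes with $s_j$ if $|i-j|>1$.

Until Section \ref{presentations} we take $c=s_0s_1\cdots s_n$. This is the permutation
$a\mapsto a+1$, $\bar a\mapsto\ol{a+1}$.

\begin{lemma}\label{sign}
Every decomposition of $c$ into reflections has a term of the form $(m,\bar m)$.
\end{lemma}
\begin{proof}
There is a character $W\to\{\pm1\}$ which maps $s_0$ to $-1$ and the other $s_i$ to $1$.
It maps $c$ to $-1$, so some term is conjugate to $s_0$. Finally
$ws_0w\inv=(w(1),\eps w(1))$ for any $w\in W$.
\end{proof}

\begin{definition}
A reflection is admissible if no two of its chords cross.
\end{definition}
The chords of $(a,\bar b)$ are the pairs $\{a',\ol{b'}\}$ with $a'+b'=a+b$ and $a'$
congruent to $a$ or $b$ modulo $n$. No two of them cross, and exactly one satisfies
$0\leq b'-a'\leq n$. For $a<b$, two chords of $(a,b)$ cross if and only if $b>a+n$.
Hence the admissible reflections are
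\begin{equation}\label{list}
(a,\bar b)\text{ with }a\leq b\leq a+n,\qquad\text{and}\qquad(a,b)\text{ with }a<b<a+n.
\end{equation}
In the first case the reflection determines $a$ and $b$. In the second it determines
$b-a$, and $a$ modulo $n$.

\section{The lattice of divisors of $c$}\label{partitions}
\begin{definition}
A partition of $\Omega$ is non-crossing if two pairs contained in different parts never
cross. We denote by $\CN$ the set of $D$-invariant non-crossing partitions in which every
infinite part is $D$-stable. We write $\pi\leq\pi'$ if $\pi$ is finer than $\pi'$.
\end{definition}
The common refinement of any family of elements of $\CN$ is in $\CN$, and so is the
partition with one part. Hence $\CN$ is a lattice, in which $\pi\wedge\pi'$ is the common
refinement. We shall show that it is isomorphic to $P$.

Let $\pi\in\CN$. It has at most one infinite part, since two disjoint non-empty
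$D$-stable sets contain crossing pairs. The stabilizer in $D$ of a finite part has order
$1$ or $2$; in the first case we call the part \emph{free}. If $\nu$ is the number of
$D$-orbits of free parts, we define the \emph{rank} of $\pi$ by
$$\rho(\pi)=\begin{cases}n-\nu&\text{if all parts of $\pi$ are finite,}\\
n-\nu+1&\text{otherwise.}\end{cases}$$
Let $w_\pi\in W$ map each point to the next point of its part in the cyclic order. The
finite parts of $\pi$ are the finite cycles of $w_\pi$, so $w_\pi$ determines $\pi$.
The \emph{trivial} partition, into singletons, has rank $0$ and gives $1$. The partition
with one part has rank $n+1$ and gives $c$.

We say that a reflection \emph{cuts} $\pi$ if it is admissible and each of its chords
lies in a part of $\pi$. A finite part $B$ cannot contain integers $a$ and $b$ with
$b\geq a+n$, since it would then meet or cross $\tau(B)$. So by \eqref{list} any two points
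$x\neq y$ of a finite part give a reflection $(x,y)$ which cuts $\pi$. An infinite part
contains a pair $\{m,\bar m\}$. Thus every non-trivial $\pi$ is cut by some reflection.

We say that a pair $\{x,y\}$ \emph{separates} two points if exactly one of them is in
$[x,y[$. For $z\neq z'$, it separates $z$ and $z'$ if and only if exactly one of $x$ and
$y$ is in $]z,z']$. For an admissible reflection $r$, let $\kappa_r$ be the partition in
which two points are in the same part when no chord of $r$ separates them. It is
$D$-invariant and non-crossing. With the notation of \eqref{list}, its parts are as
follows.
\begin{itemize}
\item If $r=(a,b)$, they are the images under $D$ of $\{a,\ldots,b-1\}$, which are free,
and the $D$-stable set of the remaining points.
\item If $r=(a,\bar b)$, they are the non-empty images under $D$ of
$$\{a,\ldots,b-1,\bar a,\ldots,\ol{b-1}\}\quad\text{and}\quad
\{b,\ldots,a+n-1,\ol{b-n},\ldots,\ol{a-1}\}.$$
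These two sets are stable under $\eps$ and $\tau\eps$ respectively, so all parts are
finite and none is free.
\end{itemize}
In particular $\kappa_r\in\CN$.

\begin{lemma}\label{cut}
If $r$ cuts $\pi$, then $rw_\pi=w_{\pi\wedge\kappa_r}$ and
$\rho(\pi\wedge\kappa_r)=\rho(\pi)-1$.
\end{lemma}
\begin{proof}
Let $z\in\Omega$ and put $x=w_\pi(z)$ and $y=r(x)$. We show that $y$ is the successor of
$z$ in $\pi\wedge\kappa_r$. A chord of $r$ which does not contain $x$ does not separate
$z$ and $x$: either it lies in their part, in which they are consecutive, or it lies in
another part and $\pi$ is non-crossing. This settles the case $y=x$. If $y\neq x$, the
chord $\{x,y\}$ separates $x$ from both $z$ and $y$, while the other chords separate $x$
from neither, as $r$ is admissible. So $z$ and $y$ are in the same part of
$\pi\wedge\kappa_r$. The points of their part in $\pi$ which lie strictly between $z$ and
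$y$ belong to $[x,y[$, so they are separated from $z$. Hence $y$ is the successor of $z$.

Let $B$ be a part of $\pi$ containing a chord of $r$. Only the parts in the $D$-orbit of
$B$ are split. If $B$ is free, it contains one chord and splits into two free parts
belonging to different orbits. If its stabilizer has order $2$, this stabilizer acts on
$B$ by a half-turn. Then $B$ splits into two parts exchanged by the half-turn and, if it
contains two chords, a third part stable under the half-turn. If $B$ is infinite and
$r=(a,b)$, we get one new orbit of free parts and an infinite part. In these three cases
$\nu$ increases by $1$. If $B$ is infinite and $r=(a,\bar b)$, then $\nu$ is unchanged
and no infinite part remains.
\end{proof}

\begin{lemma}\label{upper}
If $\pi\leq\pi'$ in $\CN$, then $l(w_\pi\inv w_{\pi'})\leq\rho(\pi')-\rho(\pi)$. In
particular $l(w_{\pi'})\leq\rho(\pi')$.
\end{lemma}
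\begin{proof}
We use induction on $\rho(\pi')$ and Lemma \ref{cut}. If $\pi$ is not trivial, choose $r$
which cuts $\pi$. It also cuts $\pi'$, and replacing $\pi$ and $\pi'$ by
$\pi\wedge\kappa_r$ and $\pi'\wedge\kappa_r$ changes neither side of the inequality. If
$\pi$ is trivial and $\pi'$ is not, choose $r$ which cuts $\pi'$ and write
$w_{\pi'}=rw_{\pi'\wedge\kappa_r}$.
\end{proof}

The next lemma uses Carter's fixed space argument \cite{carter}.

\begin{lemma}\label{finite}
If all parts of $\pi\in\CN$ are finite, then $l(w_\pi)=\rho(\pi)$ and every reflection
dividing $w_\pi$ cuts $\pi$.
\end{lemma}
\begin{proof}
The set $F$ of fixed points of $w_\pi$ in $E$ consists of the functions which are constant
on each part. The value on a part stable under $\tau^m\eps$ must be $m$, and the value on
one representative of each orbit of free parts is arbitrary. So $F$ is non-empty, of
codimension $\rho(\pi)$. For each $m$ at most one part is stable under $\tau^m\eps$, since
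the pairs $\{a,\ol{a-mn}\}$ cross one another. By giving distinct values in $]0,1[$ to the
representatives, we therefore get an $f\in F$ with distinct values on distinct parts.

Let $(r_1,\ldots,r_k)$ be a reduced decomposition of $w_\pi$. Then $k\leq\rho(\pi)$ by
Lemma \ref{upper}. The direction of $F$ contains the intersection of the directions of
the $k$ mirrors. Hence $k=\rho(\pi)$ and the mirrors have independent normals. Their
intersection is thus an affine subspace of codimension $k$ contained in $F$, so it equals
$F$. If $r_i=(x,y)$ we get $f(x)=f(y)$, so $x$ and $y$ are in the same finite part and
$r_i$ cuts $\pi$.
\end{proof}

\begin{lemma}\label{monotone}
If $\pi\leq\pi'$ in $\CN$, then $w_\pi\dv w_{\pi'}\dv c$.
\end{lemma}
\begin{proof}
Let $(r_0,\ldots,r_k)$ be a reduced decomposition of $c$. By Lemma \ref{sign} some
$t=r_i$ has the form $(m,\bar m)$, and
\begin{equation}\label{tc}
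w_{\kappa_t}=tc=(tr_0t)\cdots(tr_{i-1}t)\,r_{i+1}\cdots r_k.
\end{equation}
This element has length $n$ by Lemma \ref{finite}, so $l(c)=n+1$. By Lemma \ref{upper},
$$n+1\leq l(w_\pi)+l(w_\pi\inv w_{\pi'})+l(w_{\pi'}\inv c)\leq n+1.$$
The equality gives the result.
\end{proof}

\begin{lemma}\label{infinite}
If $\pi\in\CN$ has an infinite part $B$, then every reduced decomposition of $w_\pi$ has
a term $(m,\bar m)$ with $m\in B$, and every reflection dividing $w_\pi$ cuts $\pi$.
\end{lemma}
\begin{proof}
Let $(r_j,\ldots,r_n)$ be a reduced decomposition of $w=w_\pi$. By Lemma \ref{monotone} it
extends to a reduced decomposition $(r_0,\ldots,r_n)$ of $c$. Choose $t=r_i=(m,\bar m)$ as
above. The decomposition \eqref{tc} is reduced, so by Lemma \ref{finite} its factors
stabilize each part of $\kappa_t$. Any product of these factors therefore has only finite
cycles. If $i<j$, then $w$ is such a product, which is absurd. So $i\geq j$, and
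$$tw=(tr_jt)\cdots(tr_{i-1}t)\,r_{i+1}\cdots r_n$$
is such a product. Hence $t$ moves some point of $B$, which means that $m\in B$.

Now $t$ cuts $\pi$, and $tw=w_{\pi\wedge\kappa_t}$. The last term $r_n$ either equals $t$
or divides $tw$, in which case it cuts $\pi\wedge\kappa_t$ by Lemma \ref{finite}. In both
cases it cuts $\pi$. Since any reflection dividing $w$ is the last term of some reduced
decomposition of $w$, we are done.
\end{proof}

\begin{theorem}\label{lattice}
The map $\pi\mapsto w_\pi$ is an isomorphism of posets from $\CN$ to $P$. In particular
$P$ is a lattice. The reflections dividing $w_\pi$ cut $\pi$, and $R$ is the set of
admissible reflections.
\end{theorem}
\begin{proof}
The map is injective, and by Lemma \ref{monotone} it takes values in $P$ and preserves
the order. By Lemmas \ref{finite} and \ref{infinite}, the reflections dividing $w_\pi$ cut
$\pi$. If $u$ is a proper divisor of $w_\pi$, there is a reflection $r\dv w_\pi$ such that
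$u\dv rw_\pi=w_{\pi\wedge\kappa_r}$. By induction on the rank, $u=w_{\pi'}$ for some
$\pi'\leq\pi$. So the map is onto $P$ and its inverse preserves the order. Finally, if $r$
is admissible then $rc=w_{\kappa_r}$ has length $n$, so $r\dv c$.
\end{proof}

\section{Rotation and Hurwitz action}\label{hurwitz}
The \emph{rotation} is the bijection of the set of reduced decompositions of $w$ given by
$$(r_1,r_2,\ldots,r_k)\mapsto(r_2,\ldots,r_k,w\inv r_1w).$$
It is the composite of the Hurwitz moves which carry the first term to the last place.
Its $k$-th power replaces each term $r$ by $w\inv rw$.

\begin{definition}
Let $B$ be a part of $\pi\in\CN$ with at least two points. The sides of $B$ are the
reflections $(x,w_\pi(x))$ with $x\in B$ if $B$ is finite, and the reflections
$(m,\bar m)$ with $m\in B$ if $B$ is infinite.
\end{definition}
In both cases the sides of $B$ form one orbit under conjugation by the powers of $w_\pi$.

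\begin{proposition}\label{rotate}
Let $s$ be a side of a part $B$ of $\pi\in\CN$. Any reduced decomposition of $w_\pi$ is
mapped by some power of the rotation to a decomposition which begins with $s$.
\end{proposition}
\begin{proof}
Put $w=w_\pi$ and let $(r_1,\ldots,r_k)$ be the decomposition. Powers of the rotation can
bring any term to the first place and conjugate it by any power of $w$. So it is enough
to find a side of $B$ among the $r_i$. If $B$ is infinite, Lemma \ref{infinite} provides
one.

Assume that $B$ is finite. Some $r_i$ moves a point of $B$, hence has a chord in $B$,
since it cuts $\pi$. Among the chords of $r_1,\ldots,r_k$ contained in $B$, choose
$\{x,w^d(x)\}$ with $d\geq1$ minimal. Rotation does not change this minimum, so we may
assume that the chord belongs to $r_1$. The points $w(x),\ldots,w^{d-1}(x)$ are fixed by
$r_1$, for a chord of $r_1$ containing one of them would either cross $\{x,w^d(x)\}$ or
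contradict minimality. So $\{x,\ldots,w^{d-1}(x)\}$ is a cycle of $r_1w=r_2\cdots r_k$,
that is, a part of $\pi\wedge\kappa_{r_1}$. If $d>1$, one of $r_2,\ldots,r_k$ has a chord
in this part, which again contradicts minimality. Thus $d=1$ and $r_1$ is a side of $B$.
\end{proof}

\begin{theorem}\label{transitive}
Any two reduced decompositions of an element $w\in P$ are connected by Hurwitz moves.
\end{theorem}
\begin{proof}
If $w\neq1$, Theorem \ref{lattice} and Proposition \ref{rotate} allow us to make both
decompositions begin with the same reflection $s$. We conclude by induction on the length,
applied to $sw$.
\end{proof}

This is the transitivity theorem of \cite[\S7]{digne}. It is now known in every Coxeter
group, by \cite{IS,BDSW} for $c$ and by \cite{wegener} for its divisors.

\section{Lifting the reflections}\label{lifting}
Let $\GC$ be the Artin-Tits group, with standard generators $\bs_0,\ldots,\bs_n$. For
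$0\leq k\leq n$ put
$$c_k=s_k\cdots s_n,\qquad \bc_k=\bs_k\cdots\bs_n,\qquad
G_k=\langle\bs_k,\ldots,\bs_n\rangle,$$
and let $\bc=\bc_0$. Each $c_k$ divides $c$. For $k\geq1$ the non-trivial cycles of $c_k$
are the images under $D$ of
$$B_k=(k,k+1,\ldots,n,\ol{k-n},\ldots,\bar0).$$
Thus $s_k$ is a side of $B_k$. Likewise $s_0$ is a side of $\Omega$, which is the only part
of the partition associated with $c_0$.

The formulas in the next lemma are classical, and we include their proof.

\begin{lemma}\label{formulas}
\begin{enumerate}
\item We have $\bc_k\bs_i\bc_k\inv=\bs_{i+1}$ for $\max(k,1)\leq i\leq n-2$.
\item The element $\bc^n$ commutes with $\bs_1,\ldots,\bs_{n-1}$, and for $k\geq1$ the
element $\bc_k^{n-k+1}$ is central in $G_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (1) follows from $\bs_i\bs_{i+1}\bs_i=\bs_{i+1}\bs_i\bs_{i+1}$ and the
commutation relations. For (2) we may assume $k<n$. Put $p=\max(k,1)$ and write
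$\bc_k=\be\bd\bs_n$, where $\bd=\bs_p\cdots\bs_{n-1}$, and $\be=\bs_0$ if $k=0$ and
$\be=1$ otherwise. The commutation relations give
$$\bc_k^2=(\be\bs_p\be)\,\bx\,(\bs_n\bs_{n-1}\bs_n),\qquad\text{where }
\bx=(\bs_{p+1}\cdots\bs_{n-1})(\bs_p\cdots\bs_{n-2}).$$
The first factor commutes with $\bs_p$ and the last one with $\bs_{n-1}$. As in (1) we have
$\bd\bs_i=\bs_{i+1}\bd$ for $p\leq i\leq n-2$, so
$$\bx\bs_{n-1}=(\bs_{p+1}\cdots\bs_{n-1})\bd=\bd(\bs_p\cdots\bs_{n-2})=\bs_p\bx.$$
Hence $\bc_k^2\bs_{n-1}\bc_k^{-2}=\bs_p$. Together with (1), this shows that
$\bc_k^{n-p+1}$ commutes with $\bs_p,\ldots,\bs_{n-1}$. If $k\geq1$, these elements and
$\bc_k$ generate $G_k$.
\end{proof}

For $0\leq i\leq n$ and $1\leq a\leq b\leq n-1$ put
$$\bu_i=\bc_i\inv\bs_i\bc_i,\qquad
\bt_{a,b}=(\bs_a\cdots\bs_{b-1})\,\bs_b\,(\bs_a\cdots\bs_{b-1})\inv.$$
The $\bt_{a,b}$ are the band generators of \cite{BKL}. Using the list \eqref{list}, we
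define $\varphi:R\to\GC$ by
$$\varphi((a,\bar b))=\bc^a\,\bu_{b-a}\,\bc^{-a},\qquad
\varphi((a,b))=\bc^{a-1}\,\bt_{1,b-a}\,\bc^{1-a}.$$
By Lemma \ref{formulas}(2) the second expression is unchanged when $n$ is added to $a$ and
$b$, so $\varphi$ is well defined. By Lemma \ref{formulas}(1),
\begin{equation}\label{band}
\varphi((a,b))=\bt_{a,b-1}\qquad\text{for }1\leq a<b\leq n.
\end{equation}
We have $\varphi(s_i)=\bs_i$ for all $i$. This follows from \eqref{band} for $0<i<n$, and
from the definition for $s_0=(1,\bar1)$ and $s_n=(0,\bar n)$.

\begin{lemma}\label{equivariant}
For $0\leq k\leq n$ and any reflection $r\dv c_k$ we have
$\varphi(c_krc_k\inv)=\bc_k\varphi(r)\bc_k\inv$.
\end{lemma}
\begin{proof}
For $k=0$ this is clear from the definition. Let $k\geq1$ and $m=n-k+1$. The reflection
$r$ has a chord in the cycle $B_k$, which has length $2m$. A power of $c_k$ maps this
chord to $\{n,c_k^d(n)\}$ for some $d$ with $1\leq d\leq m$, that is, to $\{n,\ol{i-n}\}$
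with $k\leq i\leq n$. So $r$ is one of the reflections
$$r_j=c_k^j\,(n,\ol{i-n})\,c_k^{-j}\qquad(j\in\bbZ),$$
and it suffices to show that $\varphi(r_j)$ equals $\br_j=\bc_k^j\bu_i\bc_k^{-j}$ for all
$j$. The sequence $(r_j)$ is $m$-periodic because $c_k^m$ agrees with $\tau\eps$ on $B_k$.
The sequence $(\br_j)$ is $m$-periodic by Lemma \ref{formulas}(2). So we need only treat
the $m$ values $k-i\leq j\leq n-i$.

Let $k-i\leq j\leq0$. Then $r_j=(n+j,\ol{i+j-n})=(j,\ol{i+j})$, so
$\varphi(r_j)=\bc^j\bu_i\bc^{-j}$. If $g\in G_p$ with $p>k$, then $g$ commutes with
$\bs_0,\ldots,\bs_{p-2}$, whence $\bc\inv g\bc=\bc_k\inv g\bc_k\in G_{p-1}$. Applying this
$|j|$ times, starting from $\bu_i\in G_i$, we get $\varphi(r_j)=\br_j$.

Let $1\leq j\leq n-i$. Then $r_j=(\ol{k+j-1-n},\ol{i+j-n})=(k+j-1,i+j)$. Since
$\bc_k\bc_i\inv=\bs_k\cdots\bs_{i-1}$, we have $\br_1=\bt_{k,i}$. Lemma
\ref{formulas}(1) then gives $\br_j=\bt_{k+j-1,\,i+j-1}$, which is $\varphi(r_j)$ by
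\eqref{band}.
\end{proof}

\begin{proposition}\label{product}
For $0\leq k\leq n$ and any reduced decomposition $(r_k,\ldots,r_n)$ of $c_k$ we have
$\varphi(r_k)\cdots\varphi(r_n)=\bc_k$.
\end{proposition}
\begin{proof}
We use descending induction on $k$, the case $k=n$ being clear. Put
$g=\varphi(r_{k+1})\cdots\varphi(r_n)$. By Lemma \ref{equivariant},
$$\varphi(r_k)\,g=\bc_k\iff g\,\bc_k\inv\varphi(r_k)\bc_k=\bc_k
\iff g\,\varphi(c_k\inv r_kc_k)=\bc_k.$$
So the formula holds for a decomposition if and only if it holds for its image under the
rotation. By Proposition \ref{rotate} we may therefore assume $r_k=s_k$. Then
$(r_{k+1},\ldots,r_n)$ is a reduced decomposition of $c_{k+1}$, so $g=\bc_{k+1}$ and
$\varphi(r_k)g=\bs_k\bc_{k+1}=\bc_k$.
\end{proof}

\section{Presentations}\label{presentations}
We can now prove Digne's theorem. Recall that $P$ is the set of divisors of $c$ and that
$R$ is the set of reflections in $P$.

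\begin{theorem}\label{main}
Let $c$ be any Coxeter element of the Coxeter group of type $\tilde C_n$, with $n\geq2$.
\begin{enumerate}
\item The dual monoid $M(P)$ is a Garside monoid with Garside element $\ul c$. It has the
monoid presentation
$$\langle\,\ul r\ (r\in R)\mid \ul r\;\ul t=\ul{rtr}\;\ul r\ \text{ for }r,t\in R
\text{ with }rt\dv c\,\rangle^+.$$
\item The map $\bs_i\mapsto\ul{s_i}$ extends to an isomorphism $\GC\to G(P)$. Hence $\GC$
is the group of fractions of the Garside monoid $M(P)$, and is presented as a group by the
generators and relations in \textup{(1)}.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume first that $c=s_0\cdots s_n$. The monoid $M(P)$ is Garside by Theorem \ref{lattice}
and Proposition \ref{michel}. Let $M$ be the monoid presented in (1). Its relations hold
in $M(P)$, since for $r\neq t$ both sides equal $\ul{rt}$. Conversely, by Theorem
\ref{transitive} all reduced decompositions of an element of $P$ give the same element of
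$M$, and these elements satisfy the defining relations of $M(P)$. We thus get mutually
inverse morphisms between $M$ and $M(P)$, which proves (1).

Next we check the braid relations in $G(P)$. Let $s$ and $s'$ be simple reflections, with
$s$ before $s'$ in $c$, and let $m$ be the order of $ss'$. The reflections
$t_p=(ss')^ps'$ satisfy $t_{p+1}t_p=ss'\dv c$, so
$\ul{t_{p+1}}\;\ul{t_p}=\ul s\;\ul{s'}$. As $t_1=s$, it follows that
$\ul{t_p}\cdots\ul{t_1}$ is the alternating product $\ul s\;\ul{s'}\;\ul s\cdots$ with $p$
factors. Since $t_m=s'$, comparing the cases $p=m$ and $p=m-1$ gives the braid relation.
So $\bs_i\mapsto\ul{s_i}$ defines a morphism $\Psi_c:\GC\to G(P)$.

A Hurwitz move on a reduced decomposition $(r_0,\ldots,r_n)$ of $c$ does not change the
subgroup generated by $\ul{r_0},\ldots,\ul{r_n}$. Every element of $R$ occurs in such a
decomposition, so $\Psi_c$ is surjective by Theorem \ref{transitive}.

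Let $r\neq t$ in $R$ with $rt\dv c$. There are reduced decompositions
$(r,t,r_2,\ldots,r_n)$ and $(rtr,r,r_2,\ldots,r_n)$ of $c$. Applying Proposition
\ref{product} to both and cancelling, we get
$\varphi(r)\varphi(t)=\varphi(rtr)\varphi(r)$. By (1), the map $\ul r\mapsto\varphi(r)$
therefore extends to a morphism $G(P)\to\GC$. It maps $\ul{s_i}$ to $\bs_i$, so it is a
left inverse of $\Psi_c$. This proves (2).

It remains to change the Coxeter element. Suppose that the theorem holds for $c=sc'$, where
$s$ is a simple reflection and $c'$ is a product of the others. Let $\tilde c=c's$, with
set of divisors $\tilde P$. Conjugation by $s$ transports (1) from $c$ to $\tilde c$ and
gives an isomorphism $\theta:G(P)\to G(\tilde P)$. The morphism $\Psi_{\tilde c}$ is
defined as above. For each simple reflection $s'$ we have $s's\dv\tilde c$, so
$\theta(\ul{s'})=\ul{ss's}=\ul s\inv\,\ul{s'}\;\ul s$ in $G(\tilde P)$. Thus
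$\Psi_{\tilde c}$ differs from $\theta\circ\Psi_c$ by an inner automorphism, and the theorem
holds for $\tilde c$.

Every Coxeter element is reached by such steps. Indeed, it is determined by the relative
order of $s_i$ and $s_{i+1}$ for each $i$. For a given $i$ it can be written $xy$, where
one factor is a product of $s_0,\ldots,s_i$ and the other a product of
$s_{i+1},\ldots,s_n$. Moving the letters of $x$ to the end, one at a time, reverses the
order of $s_i$ and $s_{i+1}$ and of no other adjacent pair.
\end{proof}

\begin{remark}
The bijection $\Omega\to\bbZ$ given by $a\mapsto2a-1$ and $\bar a\mapsto2-2a$ turns $\eps$
into $x\mapsto1-x$ and $\tau$ into $x\mapsto x+2n$. It turns $s_0\cdots s_n$ into the
Coxeter element used in \cite{digne}, and $\CN$ into the set of partitions which describes
the germ denoted there by $P^\sigma$.
\end{remark}

\end{document}
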